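\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{No myopic evolutionary dynamics leads to correlated equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider any dynamics under which the motion of a population is a Lipschitz function of its current state and current payoffs, and is positively correlated with these payoffs. Suppose that there are at least four strategies, and fix an arbitrary state $q$. We construct an open set of symmetric many-player games whose only correlated equilibrium is that everybody plays the last strategy, but in which the population ends up arbitrarily close to $q$, outside a set of initial conditions of arbitrarily small measure. If the worst strategy always declines, the equilibrium strategy can be made to die out. Four strategies are necessary. We also show that under each of these dynamics, time-averages miss the correlated equilibrium in an open set of two-player $3\times3$ games, and that the impossibility disappears when agents have memory.
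\end{abstract}

\section{Introduction}
Simple adaptive procedures drive the time-average of play to the set of correlated equilibria in every game (Foster and Vohra, 1997; Hart and Mas-Colell, 2000). The standard evolutionary dynamics do not. Viossat (2007, 2008a) proved that monotonic, weakly sign-preserving, best-response and Brown-von Neumann-Nash dynamics can wipe out every strategy used in correlated equilibrium, and asked for more general results. Does any reasonable evolutionary dynamics do better?

Known results treat one family of dynamics at a time. Hofbauer and Sandholm (2011) showed that dominated strategies can survive under all continuous dynamics satisfying positive correlation, Nash stationarity and innovation. Mertikopoulos and Viossat (2022) did the same for imitation dynamics favouring rare or frequent strategies. Viossat (2014) obtained elimination of the strategies used in Nash equilibrium from almost all initial conditions, for the replicator and best-response dynamics. There are also impossibility theorems for very general dynamics (Hofbauer and Swinkels, 1996; Hart and Mas-Colell, 2003b; Milionis et al., 2023). These concern Nash equilibrium, and do not rule out convergence of time-averages to correlated equilibria.

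We give a negative answer under the basic behavioural assumption of the theory alone: the population moves in a direction that would raise its mean payoff if payoffs stayed fixed. No imitation, innovation, monotonicity or symmetry between strategies is required. Moreover, the failure is complete. For every such dynamics, knowing that a game has a unique correlated equilibrium, and knowing this equilibrium, excludes no region of the simplex as the destination of nearly all solutions. The games used for this result have many players.

Section \ref{sec:games} states the theorem and describes the games. Section \ref{sec:trap} contains the main construction, which the appendix adapts to obtain exact elimination. Sections \ref{sec:two} and \ref{sec:memory} deal with two-player games and with dynamics with memory. Section \ref{sec:disc} discusses the assumptions.

\medskip
\textbf{Framework and notations.} A single population is matched at random to play a symmetric $d$-player game with pure strategies $1,\dots,N$. Its state $x$ lies in the simplex $S_N$, whose vertices are $e_1,\dots,e_N$. A game is specified by the payoffs $U(i,y)$ of a player using strategy $i$ when the empirical distribution of the strategies of all $d$ players is $y$. We write $F_i(x)$ for the expected payoff of $i$ against $d-1$ opponents drawn independently from $x$. Correlated equilibria (Aumann, 1974) are distributions on pure profiles, and need not be symmetric. Lebesgue measure on $S_N$ is normalized to have mass one, and $[a]_+=\max(a,0)$.

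Let $\R^N_0$ be the space of vectors whose coordinates sum to zero. An \emph{evolutionary dynamics} is a locally Lipschitz map $V:S_N\times\R^N\to\R^N_0$ such that $V_i(x,\pi)\ge0$ when $x_i=0$. In a given game, the state evolves according to
\[
\dot x=V(x,F(x)).
\]
Every Lipschitz revision protocol generates such a dynamics (Sandholm, 2010). Since $\dot x_i\ge-Cx_i$, interior solutions remain interior. We assume \emph{positive correlation}:
\begin{itemize}
\item[(PC)] $\pi\cdot V(x,\pi)>0$ whenever $\pi$ is not constant on the support of $x$.
\end{itemize}
For exact elimination only, we also ask that the worst strategy decline:
\begin{itemize}
\item[(W)] $V_i(x,\pi)<0$ whenever $0<x_i<1$ and $\pi_i<\pi_j$ for all $j\ne i$.
\end{itemize}
Both conditions hold for the replicator dynamics and all monotonic dynamics of the above form, for the Brown-von Neumann-Nash and Smith dynamics, and for all mixtures of these.

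\section{Games with a unique correlated equilibrium}\label{sec:games}

\begin{theorem}\label{thm:main}
Let $N\ge4$ and let $V$ satisfy (PC). Let $q\in S_N$ and $\eps>0$. There are an open set $K\subset S_N$ of measure greater than $1-\eps$ and, for every large enough $d$, a nonempty open set of symmetric $d$-player games in each of which:

(i) the unique correlated equilibrium is that all players use strategy $N$;

(ii) every solution starting in $K$ satisfies $|x(t)-q|<\eps$ for all large $t$.

\noindent If $V$ satisfies (W) and $q_N=0$, we may require in addition that:

(iii) every solution starting in $K$ satisfies $x_N(t)\to0$.
\end{theorem}

For point (i), we exhibit deviations that are profitable in the aggregate at every other profile. This is the duality technique of Hart and Schmeidler (1989), Nau and McCardle (1990) and Myerson (1997). A \emph{rate matrix} is a square matrix $L$ with nonnegative off-diagonal entries and zero row sums. Viewing $x$ as a row vector, we have $xL\cdot\pi=\sum_{i\ne j}x_iL_{ij}(\pi_j-\pi_i)$.

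\begin{proposition}\label{prop:game}
Let $L$ be a rate matrix whose last row is zero. Let $Q\subset S_N$ be compact, and let $\Pi:Q\to\R^N$ be continuous, with $xL\cdot\Pi(x)>0$ on $Q$. For every $\eta>0$ and every large enough $d$, there is a nonempty open set of symmetric $d$-player games that satisfy (i) and $\max_Q|F-\Pi|<\eta$.
\end{proposition}

\begin{proof}
Define the rate matrix $L'$ by $xL'=xL+\alpha(e_N-x)$, with $\alpha>0$ so small that $xL'\cdot\Pi(x)>0$ on $Q$. Its last row is zero, and $xL'\cdot e_N\ge\alpha(1-x_N)$. Extend $\Pi$ continuously to $S_N$. Then replace it by $\varphi\Pi+(1-\varphi)e_N$, where $\varphi:S_N\to[0,1]$ is continuous, equals $1$ on $Q$ and vanishes outside a small neighborhood of $Q$. For some $c>0$,
\[
xL'\cdot\Pi(x)\ge c(1-x_N)\qquad\text{for all }x\in S_N.
\]
Let $U(i,y)=\Pi_i(y)$. By the law of large numbers, $F\to\Pi$ uniformly as $d\to\infty$. At a pure profile with empirical distribution $y$, let
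\[
\Delta(y)=\sum_{i:\,y_i>0}\ \sum_{j\ne i}y_iL'_{ij}\Big[U\Big(j,y+\frac{e_j-e_i}{d}\Big)-U(i,y)\Big].
\]
Summing the incentive constraints of all players with weights $L'_{ij}/d$ shows that $\Delta$ has nonpositive expectation in every correlated equilibrium. On the other hand, $\Delta(e_N)=0$, and uniform continuity of $\Pi$ gives, for large $d$,
\[
|\Delta(y)-yL'\cdot\Pi(y)|\le \tfrac c2(1-y_N).
\]
So $\Delta(y)>0$ for $y\ne e_N$. These finitely many strict inequalities persist in nearby games. In all these games, every correlated equilibrium is concentrated on $y=e_N$. As a correlated equilibrium exists, (i) follows.
\end{proof}

We use deviations that rotate the first three strategies. When $s=x_1+x_2+x_3$ is positive, let $u=u(x)=(x_1,x_2,x_3)/s$. Let $p$ be an interior point of $S_3$, let $J$ be one of the two rotations of the plane $\R^3_0$ by a right angle, and let $0<\sigma\le\frac12\min_jp_j$. Put
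\begin{equation}\label{eq:z}
z(u)=-(u-p)+\sigma J(u-p),\qquad Z(x)=\sum_{i=1}^3x_i\,(z(e_i),0)=s\,(z(u),0).
\end{equation}
For $j\ne i$ we have $z(e_i)_j\ge p_j-\sigma\sqrt2\ge0$. Hence $Z(x)=xL$ for a rate matrix $L$, whose last row is zero if $N\ge4$. It remains to find payoffs $\Pi$ that trap the population near $q$ while satisfying $Z\cdot\Pi>0$.

\section{Dynamics with positive correlation}\label{sec:trap}
\subsection{Main result}
Given $Q\subset S_N$ and $\Pi:Q\to\R^N$, an \emph{$\eta$-solution} is a $C^1$ path in $Q$, defined on an interval starting at $0$, such that $|\dot x-V(x,\Pi(x))|\le\eta$.

\begin{proposition}\label{prop:trap}
Let $N\ge3$ and let $V$ satisfy (PC). Let $q\in\operatorname{int}S_N$, let $\mu$ be a Borel probability on $\operatorname{int}S_N$, and let $\eps>0$. There exist a field $Z$ of the form (\ref{eq:z}) with $|p-u(q)|<\eps$ and $\sigma<\eps$, an open set $K$ and a compact set $Q$ with $K\subset Q\subset\operatorname{int}S_N$, a Lipschitz map $\Pi:Q\to\R^N$ and $\eta>0$ such that:

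(a) $Z\cdot\Pi>0$ on $Q$, and $\mu(K)>1-\eps$;

(b) $\eta$-solutions starting in $K$ stay in the interior of $Q$, and those defined for all $t\ge0$ satisfy $|x(t)-q|<\eps$ for all large $t$.
\end{proposition}

Points (i) and (ii) of theorem \ref{thm:main} follow. Indeed, we may assume that $q$ is interior, take Lebesgue measure for $\mu$, and apply proposition \ref{prop:game}. If $F$ is close to $\Pi$ on $Q$, solutions are $\eta$-solutions as long as they lie in $Q$, so those starting in $K$ never leave it.

The rest of this section proves proposition \ref{prop:trap}. The orbits of $Z$ spiral towards the \emph{axis} $\{u=p\}$, and (a) says that payoffs must always favour this motion. We first gather most solutions close to a single spiral, down which they slide. This step uses gradient payoffs, for which (PC) provides a Lyapunov function, as in Hofbauer and Swinkels (1996) and Hofbauer and Sandholm (2011). We then lead the solutions once around the axis, and back to a higher point of the same spiral. The key fact is that, whatever the dynamics, this is compatible with (a) for at least one of the two choices of $J$.

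\subsection{Descent to a disc}
We use the coordinates $\xi=(u,w)$ on $\operatorname{int}S_N$, where $w=(x_4,\dots,x_N)$ is absent if $N=3$. They range over an open subset of the Euclidean space $E=\R^2\times\R^{N-3}$. To a nonzero $a\in E$, associate the payoff vector $\pi(x,a)\in\R^N_0$ that is the gradient of $x\mapsto a\cdot\xi(x)/|a|$. Let $v(\xi,a)$ be the velocity $V(x,\pi(x,a))$ written in the new coordinates. The map $v$ is locally Lipschitz and depends on $a$ only through its direction. Writing $z$ for $(z(u),0)\in E$, we have
\[
a\cdot v(\xi,a)>0\qquad\text{and}\qquad Z(x)\cdot\pi(x,a)=z\cdot a/|a|.
\]
A path \emph{follows} a vector field $A$ if $\dot\xi=v(\xi,A(\xi))$. We shall construct a field with $z\cdot A>0$ and take $\Pi(x)=\pi(x,A(\xi(x)))$.

Let $(\bar u,\bar w)$ be the coordinates of $q$, and let $H(u)=\sum_i\bar u_i\log(\bar u_i/u_i)$. Let $G(w)\ge|w-\bar w|^2$ be a smooth convex function that equals $|w-\bar w|^2$ near $\bar w$ and tends to infinity at the boundary of the range of $w$. Put
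\[
k=\big([H(u)-1]_+^2+G(w)\big)^{1/2}.
\]
The set $D=\{k=0\}$ is a two-dimensional disc. Fix $k_0$ with $\mu(k<k_0)>1-\eps$, and let $\Omega$ be the compact set $\{k\le k_0\}$. There are constants $0<\gamma\le M$ such that, on $\Omega$,
\[
a\cdot v(\xi,a)\ge\gamma|a|,\qquad |v(\xi,a)|\le M.
\]
Consequently, for any function $P$, if a path in $\Omega$ follows a positive multiple of $-\nabla P+B$, then
\begin{equation}\label{eq:key}
\dot P\le-\gamma|\nabla P|+2M|B|.
\end{equation}

Below, $c$ and $C$ denote positive constants that do not depend on the parameters $\kappa$ and $\lambda$ introduced later. Since $k\nabla k=([H-1]_+\nabla H,\frac12\nabla G)$, we have $c\le|\nabla k|\le C$ on $\Omega\setminus D$. By (\ref{eq:key}), the path that follows $-\nabla k$ from $\xi\in\Omega$ reaches $D$ in time at most $Ck(\xi)$. We stop it there, and call it the \emph{descent path} of $\xi$. By this bound and Gronwall's lemma, it depends continuously on $\xi$.

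The projection of a descent path on the $u$-plane has zero area. By Fubini's theorem, we may choose $p$ arbitrarily close to $\bar u$ such that the descent paths of $\mu$-almost all points of $\Omega$ avoid the axis $\{u=p\}$. We take $|p-\bar u|<\eps$ and $H(p)<1/2$, with the state $(p,\bar w)$ within $\eps/2$ of $q$. This state is from now on the origin of $E$.

By convexity, $\nabla H(u)\cdot(p-u)\le-1/2$ when $H(u)\ge1$. Fix a positive $\sigma<\min(\eps,\gamma/M,\frac12\min_jp_j)$ so small that, for both choices of $J$, we have $z\cdot\nabla H\le-1/4$ on $\Omega\cap\{H\ge1\}$. Then, on $\Omega\setminus D$ and off the axis,
\begin{equation}\label{eq:k}
z\cdot\nabla k\le0,\quad\text{and the projection of $\nabla k$ on $\R z(u)\times\R^{N-3}$ has norm at least $c$.}
\end{equation}

\subsection{An outward spiral}
Let $(r,\beta)$ be polar coordinates in the $u$-plane, oriented so that $J$ is the positive rotation. The function
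\[
\psi=\beta+\sigma\log r
\]
is constant along the orbits of $z$. Let $f(a)=v(0,a)$ be the dynamics frozen at the origin.

\begin{lemma}\label{lm:spiral}
For one of the two choices of $J$, there is $\Lambda>1$ such that from every nonzero point of the plane $\{w=0\}$ starts a polygonal line in this plane with the following properties.

(a) Each side is directed by $f(a)$, for a constant vector $a$ such that $z\cdot a>0$ on the closed side. The vector $a'$ of the next side satisfies $a'\cdot f(a)>0$.

(b) Along each side, $\beta$ and $\psi$ have positive derivatives. When $\beta$ increases by $2\pi$, $r$ is multiplied by $\Lambda$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit vector of $\R^2$, and let $f_w$ denote the $w$-component of $f$. For large $b\in\R^{N-3}$, we have $b\cdot f_w(\nu,b)\ge\gamma|b|-M>0$. By Brouwer's theorem, there is thus a vector $a=(\nu,b)$ such that $f(a)$ lies in the plane. Since $\nu\cdot f(a)=a\cdot f(a)\ge\gamma$, the angle $\phi$ from $\nu$ to $f(a)$ satisfies
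\begin{equation}\label{eq:angle}
|\phi|\le\arccos(\gamma/M)<\pi/2-\arctan\sigma.
\end{equation}
Take $n$ such that $h=2\pi/n<\arctan\sigma$, and $n$ equally spaced unit vectors $\nu_j$. Fix corresponding vectors $a_j$, the same for both orientations.

Now choose an orientation. Let $\alpha_j$ be the polar angle of $\nu_j$, and $\phi_j$ the angle from $\nu_j$ to $f(a_j)$. The sectors on which $\omega=\alpha_j-\beta$ lies in $[\pi/2-h,\pi/2]$ tile the plane. In sector $j$, move in the direction $f(a_j)$. There,
\[
z\cdot a_j=r(\sigma\sin\omega-\cos\omega)>0.
\]
The derivatives of $\beta$ and $\psi$ have the signs of $\sin(\omega+\phi_j)$ and $\sin(\omega+\phi_j+\arctan\sigma)$. The product $a'\cdot f(a_j)$ has the sign of $\cos(\phi_j-h)$. All three are positive by (\ref{eq:angle}).

The quantity $r\sin(\omega+\phi_j)$ is constant along side $j$. Hence a full turn multiplies $r$ by
\[
\Lambda=\prod_j\frac{\cos\phi_j}{\cos(\phi_j-h)}.
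\]
Reversing the orientation changes each $\phi_j$ into $-\phi_j$. The product of the two values of $\Lambda$ is therefore
\[
\prod_j\frac{\cos^2\phi_j}{\cos^2\phi_j-\sin^2h}>1,
\]
and one of them exceeds $1$.
\end{proof}

Fix this $J$. Choose the origin of $\beta$ so that the endpoints of $\mu$-almost all descent paths satisfy $\psi\not\equiv\pi\pmod{2\pi}$; this excludes at most countably many choices. There are then $\delta\in\,]0,1/3[$ and an open set $K$, with $\mu(K)>1-\eps$ and $\overline K\subset\{k<k_0\}$, such that:
\begin{equation}\label{eq:K}
\begin{array}{l}
\text{descent paths from $\overline K$ stay at distance more than $2\delta$ from the axis,}\\
\text{and end at points where $|\sin(\psi/2)|<1-3\delta$.}
\end{array}
\end{equation}

\subsection{A funnel}
Let $\lambda$ be a large integer power of $e^{2\pi/\sigma}$. Magnify space and time by $\lambda$, and write $\zeta=\lambda\xi$. This preserves the field $z$ and the function $\psi$ modulo $2\pi$. From now on, $r$, $\beta$ and $w$ refer to $\zeta$, and following $A$ means that $\dot\zeta=v(\zeta/\lambda,A)$. Inequality (\ref{eq:key}) is unchanged. Define $m\ge0$ by
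\[
m^2=\sin^2(\psi/2)+k_\lambda^2,\qquad k_\lambda(\zeta)=\lambda k(\zeta/\lambda).
\]
On any given bounded set, for large $\lambda$,
\begin{equation}\label{eq:m}
m^2=\sin^2(\psi/2)+|w|^2 .
\end{equation}

Let $Y$ be the spiral $\{\psi\equiv0,\ w=0,\ r\ge1\}$, and let $y_0$ be its endpoint, where $r=1$ and $\beta=0$. Follow the line of lemma \ref{lm:spiral} from $y_0$ until $\psi=2\pi$. After a full turn, $\psi$ would be $2\pi+\sigma\log\Lambda$. So we stop at a point $y_1$ where $\beta<2\pi$, hence where $r>1$. This polygonal arc is simple and meets $Y$ only at $y_0$ and $y_1$.

Fix $r_1$ with $1<r_1<r(y_1)$. Let $\chi$ be a smooth nondecreasing function that is zero on $[0,1]$, positive on $]1,\infty[$, and equal to $1$ on $[r_1,\infty[$. For small $\kappa>0$, put
\[
\Psi=\chi(r)m^2+\kappa\log r,\qquad A^0=-\nabla\Psi/|\nabla\Psi|.
\]
Let $X$ be the set $\{k_\lambda<\lambda k_0\}$ with the axis removed. By (\ref{eq:k}), $z\cdot\nabla\Psi\le-\kappa$ on $X$. So $A^0$ is well defined and locally Lipschitz on $X$, and $z\cdot A^0>0$.

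\begin{lemma}\label{lm:funnel}
There is $C_0$ such that, for every $\rho>0$, the following holds for all small $\kappa$ and all large $\lambda$. A path following $A^0$ from a point where $m=m_0\le1-\delta$ and $r=r_0\ge r_1e^{C_0m_0}$ reaches $\{r=1\}$, and first does so within $\rho$ of $y_0$. Until then, it stays in
\begin{equation}\label{eq:sets}
\{m\le m_0,\ |\log(r/r_0)|\le C_0m_0\}\ \cup\ \{m\le\rho,\ 1\le r\le e^{C_0+1}r_0\}.
\end{equation}
\end{lemma}

\begin{proof}
For large $\lambda$, all points with $m\le1$ and $r\ge1$ lie in $X$. We first show that
\begin{equation}\label{eq:grad}
|\nabla m|\ge c/r\qquad\text{when }0<m\le1-\delta\text{ and }r\ge1.
\end{equation}
We have $m\nabla m=\frac14\sin\psi\,\nabla\psi+k_\lambda\nabla k_\lambda$, and $\nabla\psi$ is orthogonal to $\R z(u)\times\R^{N-3}$. So (\ref{eq:k}) gives $k_\lambda\le Cm|\nabla m|$. Since $\nabla k_\lambda$ is bounded, it follows that $|\sin\psi|\,|\nabla\psi|\le Cm|\nabla m|$. Now $|\nabla\psi|\ge1/r$ and $|\sin\psi|\ge2\sqrt\delta\,|\sin(\psi/2)|$. These inequalities yield (\ref{eq:grad}).

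Where $r>1$ and $m>0$, the field $A^0$ is a positive multiple of $-\nabla m+B$, with
\[
r|B|=\frac{r\chi'(r)m^2+\kappa}{2\chi(r)m}.
\]
If $r\ge r_1$ and $\kappa^{2/3}\le m\le1-\delta$, then $r|B|\le\kappa^{1/3}$. For small $\kappa$, (\ref{eq:key}) and (\ref{eq:grad}) then give $\dot m\le-c/r$, whereas $|\frac{d}{dt}\log r|\le M/r$. With $C_0=M/c$, the path thus enters $\{m\le\kappa^{2/3}\}$ without leaving the first set in (\ref{eq:sets}).

Since $\Psi$ decreases, from then on $\log r\le\Psi/\kappa\le\kappa^{1/3}+\log r_0+C_0$. Fix a small $\tau>0$. At points where $m=\kappa^{2/3}$ and $r\ge1+\tau$, the quantity $r|B|$ tends to $0$ uniformly with $\kappa$, so $\dot m<0$ there. Hence $m\le\kappa^{2/3}$ until $r=1+\tau$. This value is reached, because $\Psi\ge0$ on $\{r\ge1\}$ and
\begin{equation}\label{eq:Psi}
\dot\Psi\le-\gamma|\nabla\Psi|\le-\gamma\kappa/|z|\le-c\kappa/r .
\end{equation}
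At that time, the path is within $C(\tau+\kappa^{2/3})$ of $y_0$, and $\Psi\le\kappa(\kappa^{1/3}+\tau)$. Afterwards $\log r\le\kappa^{1/3}+\tau$. So by (\ref{eq:Psi}), the path reaches $\{r=1\}$ within a further time $C(\kappa^{1/3}+\tau)$. Its speed is at most $M$. It therefore suffices to take $\tau$, and then $\kappa$, small enough.
\end{proof}

\subsection{The way back}
We now turn the polygonal arc into a trajectory of a continuous field. Changing the payoffs continuously at a corner could create a small loop, which would force us to assign two payoff vectors to one state. Switching slowly on a logarithmic time scale prevents this. In the next lemma, $m$ is given by (\ref{eq:m}), and nothing depends on $\kappa$ or $\lambda$.

\begin{lemma}\label{lm:arc}
There is a simple arc $\Gamma:[0,t_*]\to E$ that avoids the axis, starts at $y_0$, ends at a point of $Y$ where $r>r_1$, and has no other point in $Y$. On $[0,t_*[$ it satisfies $\dot\Gamma=f(a(t))$, where $a$ is locally Lipschitz, nonzero, and such that $z\cdot a\ge0$. Moreover, $a=-\nabla r$ near $t=0$ and $a=-\nabla m$ near $t=t_*$.
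\end{lemma}

\begin{proof}
Leave the polygonal arc at a point $y'$ of its last side, close to $y_1$. From there, solve $\dot\zeta=f(-\nabla m)$ until $m=0$. This last piece has length at most $Cm(y')$, so it stays close to $y_1$. Along it $m$ decreases strictly, whereas $m\ge m(y')$ on the nearby part of the truncated polygon. We obtain a simple arc $\Gamma_0$ that meets $Y$ only at its ends, and whose last piece lies in $\{r>r_1\}$.

Let $B_1,\dots,B_l$ be the constant vectors used on the successive sides, and let $B_0=-\nabla r$ and $B_{l+1}=-\nabla m$. For $0\le j\le l$, let $t_j$ be the time at which $\Gamma_0$ starts using $B_{j+1}$, so that $t_0=0$. Let $g_j=f(B_j)$ for $j\ge1$. Let $g_0=z(y_0)$, which is the direction in which $Y$ arrives at $y_0$. At the corner $\Gamma_0(t_j)$,
\begin{equation}\label{eq:corner}
B_j\cdot g_j>0\qquad\text{and}\qquad B_{j+1}\cdot g_j>0 .
\end{equation}
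This follows from (PC) and lemma \ref{lm:spiral}. For the last corner, note that $-\nabla m(y')$ is a positive multiple of $\nabla\psi$.

For small $\tau>0$, let $\theta(s)$ equal $0$ for $s\le\tau^2$, $1$ for $s\ge\tau$, and $\log(s/\tau^2)/\log(1/\tau)$ in between. Let $\Gamma$ start at $y_0$ and solve $\dot\Gamma=f(a)$, where between $t_j$ and the next switching time
\[
a(t)=(1-\theta(t-t_j))\,B_j(\Gamma(t))+\theta(t-t_j)\,B_{j+1}(\Gamma(t)).
\]
Stop the last piece when $m=0$. By (\ref{eq:corner}), $a$ stays away from zero. As $\tau\to0$, the stopped path $\Gamma$ converges uniformly to $\Gamma_0$, by Gronwall's lemma and the bound $Cm$ on the remaining time along the last piece. For small $\tau$ we have $z\cdot a\ge0$, by lemma \ref{lm:spiral} and because $z\cdot\nabla r<0$ and $z\cdot\nabla m=0$.

Consider $t=t_j+s$ with $0<s\le s_0$. Given $\eps'>0$, for all small enough $s_0$ and $\tau$,
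\[
|\dot a|\le C+\frac{C}{s\log(1/\tau)}\le\frac{\eps'}{s}.
\]
Since $\int_0^s\log(s/s')\,ds'=s$, integration gives
\[
\Gamma(t)-\Gamma(t_j)=s\,\big(f(a(t))+O(\eps')\big).
\]
For small $\eps'$, the distance from $\Gamma(t)$ to $\Gamma(t_j)$ is thus strictly increasing, and $a(t)\cdot(\Gamma(t)-\Gamma(t_j))>0$. By (\ref{eq:corner}), on the other hand, $a(t)\cdot(\zeta-\Gamma(t_j))\le0$ for all nearby points $\zeta$ of the incoming side, or of $Y$ if $j=0$. So no intersection occurs in a time window around $t_j$ whose size does not depend on $\tau$. Outside the switching intervals, $\Gamma$ is straight or $m$ decreases strictly along it. Uniform convergence to $\Gamma_0$ then excludes all other self-intersections and intersections with $Y$.
\end{proof}

\subsection{Proof of proposition \ref{prop:trap}}
\textbf{The field.} Take $t'>0$ so small that $a=-\nabla r$ on $[0,2t']$, and that $a=-\nabla m$ and $r>r_1$ on $[t_*-2t',t_*[$. On $[t',t_*-t']$, the arc $\Gamma$ is simple and $C^1$ with nonzero velocity, hence bi-Lipschitz. So there is a Lipschitz field $A^1$ on $E$ such that $A^1(\Gamma(t))=a(t)$ on this interval. Off the axis, we may add $[-z\cdot A^1]_+\,z/|z|^2$ to it, and so assume that $z\cdot A^1\ge0$.

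Let $\varphi:E\to[0,1]$ be a smooth function equal to $1$ near $\Gamma([2t',t_*-2t'])$. We choose its support $\Sigma$ compact and disjoint from the axis, from $Y$, and from $\Gamma([0,t']\cup[t_*-t',t_*])$. Define
\[
A=(1-\varphi)A^0+\varphi\,(A^1+\kappa z).
\]
This field is locally Lipschitz and satisfies $z\cdot A>0$ on $X$. Fix $m_*\in\,]0,1-\delta]$ such that $\Sigma$ does not meet $\{m\le m_*,\ r\ge1\}$.

\medskip
\textbf{Return.} We have $A^0=-\nabla r$ on $\{r\le1\}$. Near $\Gamma([t_*-2t',t_*[)$, the field $A^0$ converges locally uniformly to $-\nabla m/|\nabla m|$ as $\kappa\to0$. Hence, as $\kappa\to0$ and $\lambda\to\infty$, the velocity $v(\zeta/\lambda,A)$ converges locally uniformly near $\Gamma(]0,t_*[)$ to a locally Lipschitz field of which $\Gamma$ is a trajectory.

Shortly before $t_*$, the arc $\Gamma$ lies in the open set $W=\{m<m_*,\ r>r_1e^{C_0m}\}$. So there is a small open ball $O$ around $\Gamma(t')$ such that, for small $\kappa$ and large $\lambda$, all paths following $A$ from $\overline O$ stay close to $\Gamma$ until they enter $W$. Next, fix $\rho\le m_*$ so small that, for large $\lambda$, all paths following $A$ from a point of $\{r=1\}$ within $\rho$ of $y_0$ enter $O$. This is possible because they initially follow $-\nabla r$, as $\Gamma$ does. Finally, fix $\kappa$ small enough for these statements and for lemma \ref{lm:funnel}.

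For a starting point in $W$, the set (\ref{eq:sets}) does not meet $\Sigma$. So lemma \ref{lm:funnel} applies to $A$ as well as to $A^0$. Thus, for large $\lambda$, every path following $A$ from $\overline O$ returns to $O$. Meanwhile, it stays in a bounded set independent of $\lambda$. For large $\lambda$, the corresponding states are all within $\eps$ of $q$.

\medskip
\textbf{Entry.} Go back for a moment to the coordinates $\xi$. Consider the points of $\Omega$ at distance at least $\delta$ from the axis at which $k\ge\delta/\lambda$. There, for large $\lambda$, $A$ is a positive multiple of
\[
-\nabla k-\frac{\nabla\big(\sin^2(\psi/2)+\kappa\log r\big)}{2\lambda^2k}=-\nabla k+O(1/\lambda),
\]
so that $\dot k\le-c$. Follow $A$ from a point of $\overline K$ until $k\le\delta/\lambda$. As $\lambda\to\infty$, this path converges to the descent path, uniformly on $\overline K$. Indeed, by (\ref{eq:K}), Gronwall's lemma applies until $k$ falls below any fixed $k'>0$, and the remaining length is at most $Ck'$.

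By (\ref{eq:K}) again, for large $\lambda$ the path ends at a point where $m\le1-\delta$ and $r\ge\lambda\delta$. For such a point, the first set in (\ref{eq:sets}) lies in $\{r\ge\lambda\delta e^{-C_0}\}$, so neither set meets $\Sigma$. By lemma \ref{lm:funnel}, the path goes on to enter $O$. Fix $\lambda$ large enough for all the above.

\medskip
\textbf{Robustness.} From every point of the compact set $\overline K\cup\overline O$, the solution is in $O$ at some positive time, without having left $X$. By Gronwall's lemma and compactness, there are a compact set $Q\subset X$, a number $\eta>0$ and finitely many positive times with the following property. Every $\eta$-solution from $\overline K\cup\overline O$ is in $O$ at one of these times, if it is defined that long, and stays until then in the interior of $Q$. If it starts in $\overline O$, it also stays until then within $\eps$ of $q$. Iterating this statement proves (b), and (a) holds by construction. \qed

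\section{Two-player games}\label{sec:two}
With two players, comparing the two orientations still rules out convergence in time-average. Let $\bar x=(1/3,1/3,1/3)$.

\begin{proposition}\label{prop:two}
Let $N=3$, let $V$ satisfy (PC) and let $\eps>0$. There is a nonempty open set of symmetric two-player games, each with a unique correlated equilibrium, in which $\frac1T\int_0^Tx(t)\otimes x(t)\,dt$ stays bounded away from this equilibrium whenever $|x(0)-\bar x|\ge\eps$.
\end{proposition}

\begin{proof}
Consider the Rock-Paper-Scissors matrix
\[
\begin{pmatrix}0&-1&1/2\\ 1/2&0&-1\\ -1&1/2&0\end{pmatrix}
\]
and its transpose, which differs from it by a relabelling. Both games have $\bar x\otimes\bar x$ as their unique correlated equilibrium (Viossat, 2008a, section 2). Adding a constant and rescaling, we obtain for every $\lambda>0$ two games with payoffs $U_\pm x=\lambda R_{\pm\theta}(x-\bar x)$. Here $R_\theta$ is the rotation of $\R^3_0$ by a fixed angle $\theta\in\,]0,\pi/2[$. The set of games with a unique correlated equilibrium is open (Viossat, 2008b). So every symmetric game close to $U_\pm$ has a unique correlated equilibrium $x^*\otimes x^*$, where $x^*$ is its symmetric Nash equilibrium and is close to $\bar x$.

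Let $f(y)=V(\bar x,y)$ for $y\in\R^3_0$, and fix $b>\pi\tan\theta$. Take a solution in a game close to $U_\pm$, and let $y_\pm=U_\pm x$. In the annulus $1\le|y|\le e^b$,
\[
\dot y_\pm=\lambda R_{\pm\theta}\big(f(y_\pm)+o(1)\big),
\]
where the error is uniformly small if $\lambda$ is large and the game is close enough to $U_\pm$. Fix $\lambda>e^b/\eps$ and neighborhoods of $U_+$ and $U_-$ accordingly.

Suppose that each of the two neighborhoods contains a game with a solution crossing the annulus from its outer to its inner circle. Use the coordinates $\ell=\log|y|$ and $\beta=\arg y$. By (PC), along the two crossings,
\[
\cos\theta\;\dot\ell\pm\sin\theta\;\dot\beta=(R_{\pm\theta}y_\pm)\cdot\dot y_\pm/|y_\pm|^2>0.
\]
So $\beta$ increases in total by more than $\pi$ along $y_+$, and decreases by more than $\pi$ along $y_-$. We can thus lift the crossings to the strip $0\le\ell\le b$ so that $y_+$ starts with a smaller value of $\beta$ than $y_-$ and ends with a larger one. Count their intersections with the sign of $\det(\dot y_-,\dot y_+)$. By homotopy invariance, the total is the same as for straight segments with the same endpoints, namely $-1$. But every intersection is transversal and has sign $+1$, since
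\[
\det(R_{-\theta}f,R_\theta f)=|f|^2\sin2\theta>0 .
\]
This is a contradiction.

Hence, throughout one of the neighborhoods, $|x(0)-\bar x|\ge\eps$ implies $|x(t)-\bar x|>1/\lambda$ for all $t$. Shrink this neighborhood so that $|x^*-\bar x|<1/(2\lambda)$. Then $|x(t)-x^*|^2\ge1/(4\lambda^2)$. On the simplex, $|x-x^*|^2$ is a linear function of $x\otimes x$ that vanishes at $x^*\otimes x^*$. The result follows.
\end{proof}

\section{Dynamics with memory}\label{sec:memory}
One might suspect that positive correlation is by itself incompatible with learning correlated equilibria. It is not. The following variant of regret matching (Hart and Mas-Colell, 2000, 2003a) acts on past regrets only when doing so raises the current payoff.

Given a bounded continuous path of payoff vectors $\pi(t)$, let $R_{ij}(t)=\int_0^tx_i(\pi_j-\pi_i)\,ds$. Let $L(t)$ be the rate matrix with off-diagonal entries $[R_{ij}(t)]_+/(1+t)$. Consider
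\begin{equation}\label{eq:mem}
\dot x_i=[xL\cdot\pi]_+\,(xL)_i+e^{-t}x_i(\pi_i-x\cdot\pi).
\end{equation}
Clearly $\pi\cdot\dot x>0$ whenever $\pi$ is not constant on the support of $x$.

\begin{proposition}\label{prop:mem}
Under (\ref{eq:mem}), $\limsup R_{ij}(t)/t\le0$ for all $i,j$. In particular, in every symmetric game and from every initial state, if $\pi(t)=F(x(t))$ then the time-average of $x(t)^{\otimes d}$ converges to the set of correlated equilibria.
\end{proposition}

\begin{proof}
Let $b=[xL\cdot\pi]_+$. Since $\frac{d}{dt}\frac12\sum_{i,j}[R_{ij}]_+^2\le(1+t)b$, it suffices to show that the time-average of $b$ tends to $0$.

Take $c$ such that $P=\mathrm{Id}+L/c$ is a stochastic matrix at all times. Then $e^{\tau L}=\mathbb E[P^n]$, where $n$ is a Poisson variable with mean $c\tau$. Differentiating the Poisson weights gives, for $x\in S_N$,
\[
\|xe^{\tau L}L\|_1\le\mathbb E|n-c\tau|/\tau\le\sqrt{c/\tau}.
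\]
Fix $T$, and let $\tau(s)=\int_t^{t+s}b$ for $0\le s\le T$. On $[t,t+T]$, the matrix $L$ varies by $O(T/t)$. By Gronwall's lemma, $x(t+s)=x(t)e^{\tau(s)L(t)}+o(1)$ as $t\to\infty$, uniformly in $s$. So $\dot\tau\le CT^{-1/3}+o(1)$ whenever $\tau\ge T^{2/3}$, with $C$ independent of $T$. Therefore $\limsup_{t\to\infty}\int_t^{t+T}b\le(1+C)T^{2/3}$. As $T$ is arbitrary, the first statement follows. The second holds because the numbers $R_{ij}(t)/t$ are the gains from deviating under the time-average of $x^{\otimes d}$.
\end{proof}

\section{Discussion}\label{sec:disc}
The gap between evolutionary dynamics and no-regret procedures does not come from the particular dynamics studied so far. Every Lipschitz rule that reacts to the current state and payoffs by a myopic improvement can be led anywhere, while the correlated equilibrium stays fixed. Proposition \ref{prop:mem} shows that myopic improvement becomes harmless once past regrets are available.

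Theorem \ref{thm:main} is sharp in two other respects. It fails for $N=3$. Indeed, the rest points of the Smith dynamics are the symmetric Nash equilibria. If $e_3$ is the only one, there is no periodic orbit, and by the Poincar\'e-Bendixson theorem every solution has $e_3$ as a limit point. The theorem also fails for coarse correlated equilibria, since interior solutions of the replicator dynamics have no external regret (Hofbauer et al., 2009).

The results have three limitations. First, the number of players in theorem \ref{thm:main} depends on the dynamics, on $q$ and on $\eps$. For two players, we proved that time-averages can miss the correlated equilibrium. We do not know whether (PC) and (W) are then enough to obtain elimination. Second, the equilibrium of our many-player games is strict. It therefore attracts an open set under the usual dynamics, and the exceptional initial conditions cannot be removed in these games. Third, we considered a single population. If $d$ populations follow the same dynamics, the results carry over to symmetric initial conditions, but we make no claim about the others.

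\appendix
\section{Proof of point (iii) of theorem \ref{thm:main}}
Identify the face $\{x_N=0\}$ with $S_{N-1}$. We may assume that $q$ lies in its relative interior. For $x\ne e_N$, let $\hat x=(x_1,\dots,x_{N-1})/(1-x_N)$. For $\pi\in\R^{N-1}$, let $\pi^-=(\pi,\min_i\pi_i-1)$. By (W), continuity and the boundary condition on $V$, we have $V_N(x,\pi^-)=0$ on the face. So $V'(x,\pi)=V(x,\pi^-)$ is a dynamics on $S_{N-1}$ that satisfies (PC). We first bring solutions close to the face, and then apply proposition \ref{prop:trap} to $V'$.

\medskip
\textbf{Approaching the face.} With $H$ as in section \ref{sec:trap}, let
\[
\Phi(x)=\log(x_1+x_2+x_3)+\sum_{4\le i<N}\log x_i-[H(u(x))-1]_+^2 .
\]
Let $\Pi^0$ be its gradient in $\R^N$. The upper level sets of $\Phi$ are compact subsets of $\{x\in S_N: x_i>0\text{ for all }i<N\}$. We have $\Pi^0_N=0$ and $x\cdot\Pi^0=N-3>0$. So if $\Pi^0(x)$ is constant on the support of $x$, then $x_N=0$ and strategy $N$ is strictly worst.

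By (PC), $\Phi$ increases along interior solutions of $\dot x=V(x,\Pi^0(x))$. By LaSalle's principle, their limit points are states of the kind just described. Along each of them, $x_N\to0$ and $N$ is eventually strictly worst.

Let $K^0\subset\operatorname{int}S_N$ be a compact set of measure greater than $1-\eps/2$. Let $Q^0$ be an upper level set of $\Phi$ whose level is below $\min_{K^0}\Phi$. For small $\alpha>0$ and an initial state in $K^0$, let $x^\alpha$ be the state at the first time at which $x_N=\alpha$. This time tends to infinity as $\alpha\to0$. Draw the initial state uniformly in $K^0$. The probability that $N$ is strictly worst at $x^\alpha$ then tends to $1$. The laws of $\widehat{x^\alpha}$ are carried by a fixed compact subset of $\operatorname{int}S_{N-1}$. Along a sequence $\alpha\to0$, they thus converge weakly to a probability $\mu$ on this subset.

\medskip
\textbf{Joining the two regimes.} Apply proposition \ref{prop:trap} to $V'$, $q$ and $\mu$, with a tolerance $\eps'<\eps/4$. We obtain $Z$, $K'$, $Q'$, $\Pi'$ and $\eta$. Formula (\ref{eq:z}) defines $Z$ on $S_N$ as well. For $\eps'$ small enough, convexity of $H$ gives, as before,
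\[
Z\cdot\Pi^0=-2[H-1]_+\,z\cdot\nabla H\ge0\qquad\text{on }Q^0.
\]
The axis $\{u=p\}$ has codimension two, and the flow under $\Pi^0$ is locally Lipschitz. So the interior initial states whose solutions meet the axis form a null set.

Since $K'$ is open, we may fix an arbitrarily small $\alpha$ such that, for a set of initial states of measure greater than $1-\eps$:
\begin{itemize}
\item the solution stays in the interior of $Q^0$ and off the axis until it reaches $x^\alpha$;
\item at $x^\alpha$, strategy $N$ is strictly worst for $\Pi^0$, and $\hat x\in K'$.
\end{itemize}
By (W), the level $\alpha$ is then crossed transversally, so these conditions are open. Let $K$ be an open set of measure greater than $1-\eps$ on whose closure they hold. Let $Q^1\subset Q^0$ be a compact neighborhood of the union of the solution segments from $\overline K$ to the level $\alpha$. We take it so small that it avoids the axis and the boundary of $S_N$, and that the second condition holds at all its points with $x_N\le\alpha$.

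For $\alpha'<\alpha$ close to $\alpha$, let $\vartheta:\R\to[0,1]$ be a Lipschitz function equal to $0$ below $\alpha'$ and to $1$ above $\alpha$. Define
\[
Q=\big(Q^1\cap\{x_N\ge\alpha'\}\big)\cup\{x_N\le\alpha',\ \hat x\in Q'\},
\]
\[
\Pi(x)=\vartheta(x_N)\,\Pi^0(x)+(1-\vartheta(x_N))\,\Pi'(\hat x)^- .
\]
On $Q$, we have $Z\cdot\Pi\ge0$ and $Z\ne0$. Apply proposition \ref{prop:game} to $\Pi$ plus a small positive multiple of $Z$. For all large $d$, we obtain an open set of games that satisfy (i), with $F$ as close to $\Pi$ on $Q$ as we wish.

\medskip
\textbf{Conclusion.} On $Q^1\cap\{x_N\le\alpha\}$, strategy $N$ is strictly worst for every convex combination of $\Pi^0(x)$ and $\Pi'(\hat x)^-$. By (W) and compactness, $x_N$ decreases there at a rate bounded below independently of $\alpha'$. So, for $\alpha'$ close to $\alpha$, solutions from $\overline K$ under $\Pi$ reach the level $\alpha'$ transversally, without leaving the interior of $Q^1$. They do so at points where $\hat x\in K'$. The same holds under $F$ if $F$ is close enough to $\Pi$.

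From then on, as long as $\hat x\in Q'$, strategy $N$ is worst by a margin of at least $1/2$, so $x_N$ decreases. If $\alpha$ was chosen small enough and $F$ is close enough to $\Pi$, then $\hat x$ is an $\eta$-solution for $V'$ and $\Pi'$. By proposition \ref{prop:trap}, it remains in the interior of $Q'$ for ever, and eventually within $\eps/4$ of $q$. By (W) and compactness, $x_N$ cannot converge to a positive limit. This proves (iii), together with (ii). \qed

\end{document}
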